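\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\ev}{\mathrm{ev}}

\title{Counting Sections over Lines by Poisson Summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\to\P^2$ be a very general Calabi--Yau Weierstrass model. We give a short proof of Greer's modular formula for the number of smooth rational curves in $X$ over lines, and we correct two of its constants. The proof uses free rational curves, one Gaussian differential form, and Poisson summation. The correction comes from the flex lines of the discriminant, where a local multiplicity taken to be $1$ is in fact $2$.
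\end{abstract}

\maketitle

\section{Introduction}
\noindent
We give an elementary proof of the main theorem of Greer's paper \cite{greer}. That theorem is false as printed, because two of its constants are wrong. We prove it in all degrees with the right constants.

Huang--Katz--Klemm \cite{hkk} predicted that curve counts on elliptic Calabi--Yau threefolds are coefficients of modular and Jacobi forms. For K3 fibrations, Maulik--Pandharipande \cite{mp} had related such counts to Noether--Lefschetz numbers. Greer carried this method over to the elliptic surfaces lying over lines in $\P^2$, and in \cite{greer2} to lines on hypersurfaces. Both of his papers obtain modularity from the theorem of Kudla--Millson \cite{km}, applied on a period stack, and transversality from a theorem of Cox \cite{cox}.

Let $\pi:X\to\P^2$ be the Weierstrass fibration with affine equation
$$y^2=x^3+ax+b,\qquad a\in H^0(\P^2,\O(12)),\quad b\in H^0(\P^2,\O(18)),$$
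and let $\Delta\subset\P^2$ be the curve $4a^3+27b^2=0$. We have $H_2(X)=\Z\ell\oplus\Z f$, with $\ell$ a line in the zero section and $f$ a fiber. As in \cite{greer}, let $W_{n,n}\subset\overline M_0(X,\ell+nf)$ be the open locus of stable maps with irreducible domain. Its points are sections of $\pi$ over lines. Put
$$h(n)=\int_{[W_{n,n}]^{vir}}1.$$
Write $E_4,E_6$ for the Eisenstein series with constant term $1$, and
$$\Theta_1=\sum_{i\in\Z}q^{i^2},\qquad \Theta_2=\sum_{i,j\in\Z}q^{i^2-ij+j^2}$$
for the theta series of the root lattices $A_1$ and $A_2$.

\begin{theorem}\label{main}
Let $X$ be very general and $n\geq1$. Then $W_{n,n}$ is finite and reduced, and its cardinality $h(n)$ is the coefficient of $q^n$ in
$$\frac{31}{48}E_4^4+\frac{113}{48}E_4E_6^2+94554\,\Theta_1-46008\,\Theta_1^2-648\,\Theta_2.$$
\end{theorem}

\noindent
For fixed $n$ the conclusion is a constructible condition on $(a,b)$, so it holds on a dense Zariski open set.

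\begin{remark}
In \cite[Theorem 1.4]{greer} the constants $94554$ and $648$ read $93582$ and $324$. That series exceeds ours by $324(\Theta_2-3\Theta_1)$. Both give $h(1)=h(2)=0$, but the printed formula gives $h(3)=198248760$, whereas $h(3)=198246816$. Remark \ref{error} locates the error. The shape of the answer, a modular form minus a polynomial in theta series, is as Greer found it.
\end{remark}

\noindent
We keep Greer's outline: count Hodge classes on the surfaces $\pi^{-1}(L)$, subtract those spanned by exceptional curves, and identify a modular form from its coefficients of $q^0$ and $q^2$. The simplification is that the two deep inputs are replaced by direct arguments.

\begin{itemize}
\item A surface together with a section is a rational curve in a smooth fourfold. The usual argument for free curves \cite[II.3]{kollar} shows in one step that our sections are rigid and avoid the singular surfaces. We need neither Cox's theorem, nor infinitesimal Torelli, nor a moduli space of surfaces, nor Tate--Shafarevich deformations.
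\item The generating series is the integral over the dual plane of a fourth derivative of a theta function, so it is modular by Poisson summation. We need no theta correspondence, period domain, stacks or excess intersection theory.
\end{itemize}

\noindent
The Gaussian form that we integrate is due to Mathai--Quillen \cite{mq}. Its relation to Kudla--Millson theory was found by Garc\'ia \cite{garcia} and Branchereau \cite{bran}; see also \cite{ggi}. The theta transformation law is classical; compare \cite[\S4]{borch}. Sections are viewed as curves in a moduli space of two-pointed elliptic curves in \cite{uu,park}. We prove what we need of all this, and quote only textbook material.

\section{Elliptic Surfaces}
\noindent
Let $B=\P^{2*}$, let $\Delta^*\subset B$ be the dual curve of $\Delta$, and put $B^\circ=B-\Delta^*$. For $L\in B$ the surface $S=\pi^{-1}(L)$ is smooth exactly when $L\in B^\circ$. The other cases are listed below and verified in Appendix A. The number $d_L$ is the order of the Weyl group, and $d_L=1$ on $B^\circ$.
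\begin{equation}\label{table}
\begin{array}{l|c|c|c}
\text{position of }L&\text{singularities of }S&d_L&\text{number of lines}\\ \hline
\text{simple or cuspidal tangent}&A_1&2&\infty\\
\text{bitangent}&A_1+A_1&4&184032\\
\text{flex line}&A_2&6&1944
\end{array}
\end{equation}

The minimal resolution $\widetilde S$ is a simply connected elliptic surface with $p_g=2$, Euler number $36$ and canonical class $f$ \cite{mir}. Every section has square $-3$. The fiber $f$ and the zero section $z$ span a unimodular lattice of signature $(1,1)$. Hence
$$\Lambda=\langle f,z\rangle^\perp\subset H^2(\widetilde S,\Z)$$
is unimodular of signature $(4,28)$. It is even, being orthogonal to the canonical class. We call a vector of square $-2$ a \emph{root}, and we put $\NS_0(L)=\Lambda\cap H^{1,1}(\widetilde S)$.

\begin{lemma}\label{st}
\begin{enumerate}
\item If $S$ is smooth, the vectors of square $-2n$ in $\NS_0(L)$ are in bijection with the sections of $S$ whose class in $X$ is $\ell+nf$. Nonzero sections have $n\geq3$.
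\item If $S$ has no nonzero section, then $\NS_0(L)$ is spanned by the exceptional curves.
\end{enumerate}
\end{lemma}
\begin{proof}
The Shioda--Tate theorem \cite[Theorem 1.3]{shioda} says that the sections map bijectively to the quotient of $\NS(\widetilde S)$ by $z$ and the fiber components. This gives (2). For smooth $S$ it shows that orthogonal projection is a bijection from the sections to $\NS_0(L)$. The projection of a section $\sigma$ is $\sigma-z-nf$ with $n=\sigma\cdot z+3$, and it has square $-2n$. The zero section of $X$ has degree $-3$ on $\ell$ and degree $1$ on $f$, so $\sigma$ has class $\ell+nf$.
\end{proof}

\section{Deformation Theory}
\noindent
Let $\X$ be the vector space of pairs $(a,b)$ on $\P^2$, and let
$$\W=H^0(\P^1,\O(12))\oplus H^0(\P^1,\O(18))\simeq\C^{32}.$$
Let $J$ be the space of linear injections $\C^2\to\C^3$, so that $J/GL_2=B$. Restriction of forms is a submersion $\X\times J\to\W$. Since $\dim B=2$, this has the following consequence.
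\begin{itemize}
\item[(G)] Fix a $GL_2$-invariant constructible subset of $\W$ of dimension at most $29$. For general $X$, no restriction of $(a,b)$ to a line lies in it.
\end{itemize}

Let $Y$ be the Weierstrass fibration over the total space of $\O_{\P^1}(12)\oplus\O_{\P^1}(18)$ whose coefficients $a,b$ are the tautological sections. The map $Y\to\P^1$ is smooth of relative dimension $3$: the cubics are smooth along the zero section, and elsewhere $x,y,a$ are fiber coordinates. A section $C$ of $Y\to\P^1$ is a point of $\W$ together with a section of the corresponding surface. The relative form $da\,db\,dx/y$ has no zeros or poles, and it has weight $12+18+6-9=27$. So the normal bundle $N_C$ has degree $27$, and $\chi(N_C)=30$.

Let $\M$ be the scheme of those $C$ that are not contained in the zero section. It has countably many components, each of finite type and preserved by $GL_2$.

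\begin{defn}
A curve $C\in\M$ is \emph{good} if $H^1(N_C)=0$ and its discriminant $4a^3+27b^2$ has $36$ distinct roots.
\end{defn}
\noindent
The good curves form an open subscheme $\M^{good}$, which is smooth of dimension $30$.

\begin{prop}\label{good}
The image of $\M-\M^{good}$ in $\W$ is a countable union of $GL_2$-invariant constructible sets of dimension at most $29$.
\end{prop}
\begin{proof}
We may impose the open condition
\begin{itemize}
\item[$(*)$] each of $a$ and $b$ has a simple root at which the other does not vanish.
\end{itemize}
Indeed, if $a,b\ne0$ and $(*)$ fails, then either $a$ has at most $6$ distinct roots outside those of $b$, or $b$ has at most $9$ outside those of $a$. Such pairs depend on at most $19+7$ or $13+10$ parameters.

Let $T$ be an irreducible component of the resulting open subset of $\M$, with its reduced structure. Consider the rational functions
$$k=a^3/b^2,\qquad r=ax/b$$
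on $Y$. The group $GL_2$ is transitive on $\P^1$, and its center scales $(x,y,a,b)$ with weights $(6,9,12,18)$. So the general fiber of $(k,r)$ is a single orbit. Pull $k$ and $r$ back along $\ev:T\times\P^1\to Y$.

\emph{Case 1: $k$ and $r$ remain algebraically independent.} Then $\ev$ is dominant, because its image is invariant. By generic smoothness, for general $C\in T$ the global sections of $N_C$ span its general fiber. Thus $N_C$ is a sum of line bundles of degree $\geq0$. It follows that $H^1(N_C)=0$, that $\dim T=30$, and that $\ev$ is a submersion along $\{C\}\times\P^1$. The divisor $4a^3+27b^2=0$ in $Y$ is reduced. Hence so is its preimage over a dense open subset of $T$, and so is the general fiber of this preimage over $T$. The general $C\in T$ is therefore good, and the others form a set of dimension at most $29$.

\emph{Case 2: $(k,r)$ maps $T\times\P^1$ into a curve.} On each $C\in T$, condition $(*)$ gives $k$ a zero of order exactly $3$ and a pole of order exactly $2$. In particular the curve is rational. Passing to its normalization, we get fixed $\kappa,\rho\in\C(u)$ such that on each $C$
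$$k=\kappa(g),\qquad r=\rho(g)$$
for some $g:\P^1\to\P^1$ of degree at most $36$.

We claim that $\kappa$ has two distinct zeros or two distinct poles. Otherwise $\kappa=u^m$ in a suitable coordinate, with $m\ge1$ dividing both $3$ and $2$. Then $g=k$, and the Weierstrass equation reads
$$y^2/b=\psi(k),\qquad\text{where }\psi=\rho^3/u+\rho+1\in\C(u).$$
Here $\psi\neq0$, since the degree of $-\rho^3/(\rho+1)$ is divisible by $3$ and that of $u$ is not. At the simple root of $b$ given by $(*)$, the function $y^2/b$ has odd order and $\psi(k)$ has even order. This contradiction proves the claim.

Put the two zeros (resp.\ poles) of $\kappa$ at $0$ and $\infty$. The divisor of $g$ is then supported on the roots of $a$ (resp.\ $b$). So that one coefficient determines $g$ up to a scalar and finitely many choices. The equation $a^3/b^2=\kappa(g)$ then leaves finitely many choices for the other coefficient. Thus the image of $T$ in $\W$ has dimension at most $19+1$.
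\end{proof}

\begin{cor}\label{rigid}
For very general $X$, every nonzero section $\sigma$ over a line $L$ satisfies $L\in B^\circ$ and $H^0(N_{\sigma/X})=0$. For $n\geq1$, the space $W_{n,n}$ is finite and reduced, and $h(n)$ is its cardinality.
\end{cor}
\begin{proof}
By (G) and Proposition \ref{good}, only good curves occur in $X$, so $L\in B^\circ$. The scheme $(\X\times J)\times_\W\M^{good}$ is smooth of dimension $\dim\X+4$. Its very general fiber over $\X$ is therefore smooth of dimension $4$. This fiber is a $GL_2$-bundle over the scheme $\coprod_{n\ge1}W_{n,n}$ of nonzero sections over lines, which is thus smooth of dimension $0$. Being of finite type, $W_{n,n}$ is finite. So it is closed as well as open in $\overline M_0(X,\ell+nf)$, and its virtual class is its fundamental class.
\end{proof}
\noindent
From now on $X$ is very general.

\section{Periods}
\noindent
Fix $L\in B$. Choose affine coordinates $(t,w)$ on $\P^2$ such that $L=\{w=0\}$ and no point of $L\cap\Delta$ is at infinity. The nearby lines are $w=\alpha+\beta t$. Over a small neighborhood $U$ of $L$ we define a finite cover $\widetilde U\to U$ of degree $d_L$, which we call the \emph{chart} at $L$. It is smooth and contractible, it is unbranched over $B^\circ$, and it has a single point $0$ over $L$. For $L\in B^\circ$ we take $\widetilde U=U$.

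Suppose that $L$ is tangent to $\Delta$ at a smooth point $(p,0)$, near which $\Delta$ is the graph $w=F(t)$. By the Morse lemma with parameters, $X$ has equation $u_1u_2=F(t)-w$ near the node of the fiber. After absorbing a unit into $u_1$, the nearby surfaces are given by
\begin{equation}\label{local}
u_1u_2=\prod_i(t-t_i),
\end{equation}
where the $t_i$ are the two or three roots of $F(t)-\alpha-\beta t$ near $p$. We obtain the chart by ordering these roots.

\begin{itemize}
\item At a simple tangency put $\epsilon=t_1-t_2$. The function $\epsilon^2$ on $U$ has differential a nonzero multiple of $d\alpha+p\,d\beta$, and we adjoin $\epsilon$. For a bitangent we do this at both points $p\ne p'$, and $(\epsilon,\epsilon')$ are coordinates on $\widetilde U$.
\item At a flex take $p=0$, so that $F=ct^3+O(t^4)$ with $c\neq0$. Then $\widetilde U$ is the surface in $(t_1,t_2,t_3)$-space on which the second divided difference $F[t_1,t_2,t_3]=c(t_1+t_2+t_3)+\cdots$ vanishes. It is smooth, with tangent plane $\sum t_i=0$.
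\item For a cuspidal tangent, $w$ has a nondegenerate critical point on $X$. The Morse lemma, applied to $w-\alpha-\beta t$, gives the equation $u_1u_2=u_3^2-\delta(\alpha,\beta)$ with $\partial\delta/\partial\alpha\neq0$. Adjoining $\sqrt\delta$ puts this in the form \eqref{local}.
\end{itemize}

The family \eqref{local} has a simultaneous minimal resolution, the closure of the graph of the ratios $[u_1:\prod_{i\leq j}(t-t_i)]$, and the exceptional curves of the central fiber span its lattice of vanishing cycles \cite{atiyah,brieskorn}. So over each chart the surfaces $\widetilde S$ form a smooth proper family, and $\Lambda$ is a constant lattice. We obtain a smooth orthogonal splitting
$$\Lambda\otimes\R=V^+\oplus V^-,\qquad\gamma=\gamma^++\gamma^-,$$
where $V^+=(H^{2,0}\oplus H^{0,2})_\R$ is positive definite of rank $4$ and $V^-$ is negative definite.

Since $K_X$ is trivial, adjunction gives $H^0(K_S)=H^0(N_{S/X})=T_LB$. In coordinates, $\partial_\alpha$ and $\partial_\beta$ correspond to $\omega=dt\wedge dx/y$ and $t\omega$. These forms are a holomorphic frame of $H^{2,0}$ over the whole chart, because the resolutions are crepant. Pairing with $H^{2,0}$ therefore identifies $V^+$ with the pullback of the bundle $\Omega_B$, and we orient $V^+$ accordingly. For $\gamma\in\Lambda$, the section $\gamma^+$ of $V^+$ becomes the holomorphic section
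$$s_\gamma=\Big(\int_\gamma\omega,\ \int_\gamma t\omega\Big).$$
It vanishes at $0\in\widetilde U$ exactly when $\gamma\in\NS_0(L)$. If this zero is isolated, let $\mu_L(\gamma)$ be its multiplicity.

\begin{prop}\label{mult}
Let $\gamma\in\NS_0(L)$ be nonzero and not an integer multiple of a root. Then $0$ is an isolated zero of $s_\gamma$, and
$$\mu_L(\gamma)=\begin{cases}1&\text{if $L\in B^\circ$ or $L$ is a bitangent,}\\2&\text{if $L$ is a flex line.}\end{cases}$$
No other line carries such a class.
\end{prop}
\begin{proof}
First let $L\in B^\circ$, so that $\gamma=\sigma-z-nf$ for a nonzero section $\sigma$. For $\xi\in T_LB$, Griffiths' formula identifies $ds_\gamma(\xi)\in H^2(\O_S)$, up to a nonzero constant, with the cup product of $\gamma$ and the Kodaira--Spencer class of $\xi$ \cite[\S5.3]{voisin}. Since $z$ and $f$ deform, this is the obstruction to extending $\O_S(\sigma)$ to first order along $\xi$. Suppose that it vanishes. We have $\pi_*\O_S(\sigma)=\O_L$ and $R^1\pi_*\O_S(\sigma)=0$, so $H^1(\O_S(\sigma))=0$. Hence the curve $\sigma$ extends too. This lifts $\xi$ to $H^0(N_{\sigma/X})=0$, so $ds_\gamma$ is injective.

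Now let $L\in\Delta^*$. By Corollary \ref{rigid} and Lemma \ref{st}, $\NS_0(L)$ is the lattice of vanishing cycles. So $L$ is a bitangent or a flex line. The vanishing cycles of \eqref{local} are generated by spheres, swept out by the vanishing circles of the fibers over arcs from $t_j$ to $t_i$. Taking the boundaries of the arcs identifies their lattice with the set of integer vectors $(m_i)$ with $\sum m_i=0$, the square being $-\sum m_i^2$. Let $\varpi(t,w)$ be the integral of $dx/y$ over the vanishing circle. It is holomorphic near $(p,0)$. Its value $\varpi_0$ there is nonzero, being $2\pi i$ times a residue of $dx/y$ at the node. Integrating first over the circles gives
\begin{equation}\label{period}
s_{(m_i)}=\sum_i m_i\int_p^{t_i}(1,t)\,\varpi(t,\alpha+\beta t)\,dt.
\end{equation}

For a bitangent, $\gamma$ has components $(m,-m)$ at $p$ and $(m',-m')$ at $p'$, with $mm'\neq0$. The linear part of $s_\gamma$ is
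$$m\varpi_0\,\epsilon\cdot(1,p)+m'\varpi_0'\,\epsilon'\cdot(1,p'),$$
which is invertible because $p\neq p'$.

For a flex line, $\gamma=(m_1,m_2,m_3)$ with $m_1m_2m_3\neq0$. With $p=0$, the two components of $s_\gamma$ have leading terms
$$\varpi_0\sum m_it_i\qquad\text{and}\qquad\frac{\varpi_0}2\sum m_it_i^2.$$
On the plane $\sum t_i=0$, the kernel of the first is spanned by the vector $(m_2-m_3,\,m_3-m_1,\,m_1-m_2)$. At this vector $\sum m_it_i^2=-9m_1m_2m_3\neq0$. So the leading terms have no common factor, and the multiplicity is $1\cdot2$.
\end{proof}

\begin{remark}\label{error}
The proof of \cite[Theorem 9.2]{greer} treats the zeros over flex lines as transverse on the sixfold cover. This is the only source of the difference between the two formulas. Symmetry alone shows that transversality fails. The vector $\gamma=(1,1,-2)$ is fixed by the transposition of $t_1$ and $t_2$. Hence so is $s_\gamma$, and its derivative at $0$ kills $(1,-1,0)$.
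\end{remark}

\section{Modularity}
\noindent
Call a differential form on $B^\circ$ \emph{admissible} if its pullback to every chart extends smoothly. An admissible $4$-form is integrable, with $\int_U=d_L^{-1}\int_{\widetilde U}$. A partition of unity on $B$ shows that $\int_Bd\eta=0$ for every admissible $3$-form $\eta$.

Let $e_1,\dots,e_4$ be a local oriented orthonormal frame of $V^+$. Differentiating in the flat bundle $\Lambda\otimes\R$, write $de_i=\nabla e_i+A_i$, with $\nabla e_i$ valued in $V^+$ and $A_i$ in $V^-$. Then $\nabla$ is a metric connection on $V^+$. Define $2$-forms $R_{ij}=A_i\cdot A_j$. Differentiating $de_i\cdot e_j$, and $\gamma^-\cdot e_i=0$ for a constant vector $\gamma$, gives
\begin{equation}\label{gauss}
\nabla^2e_i=-\sum_jR_{ij}e_j,\qquad\nabla\gamma^+=\sum_i(\gamma\cdot A_i)\,e_i.
\end{equation}
On the total space of $V^+$ let $v=\sum v_ie_i$ be the tautological section, and write $\nabla v=\sum\xi_ie_i$. The forms
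\begin{gather*}
P_4=\xi_1\xi_2\xi_3\xi_4,\qquad P_0=R_{12}R_{34}-R_{13}R_{24}+R_{14}R_{23},\\
P_2=R_{12}\xi_3\xi_4-R_{13}\xi_2\xi_4+R_{14}\xi_2\xi_3+R_{23}\xi_1\xi_4-R_{24}\xi_1\xi_3+R_{34}\xi_1\xi_2
\end{gather*}
are contractions with the volume element of $V^+$, so they do not depend on the frame. For $\lambda>0$, the Mathai--Quillen form is
$$\Phi_\lambda=e^{-\pi\lambda|v|^2}\Big(\lambda^2P_4+\frac{\lambda}{2\pi}P_2+\frac1{4\pi^2}P_0\Big).$$
It is closed. To check this at a point, choose the frame so that $\nabla e_i=0$ and $v=v_1e_1$ there. Then $d\xi_i=-v_1R_{1i}$ by \eqref{gauss}, and $dR_{ij}=0$ by the Bianchi identity. Hence
$$d|v|^2=2v_1\xi_1,\qquad dP_4=v_1\xi_1P_2,\qquad dP_2=v_1\xi_1P_0,\qquad dP_0=0,$$
and the terms of $d\Phi_\lambda$ cancel in pairs.

Let $\Gamma\subset\Lambda$ be an $O(\Lambda)$-invariant set of vectors, all of the same square. Put
$$I(\Gamma)=\int_B\sum_{\gamma\in\Gamma}s_\gamma^*\Phi_\lambda.$$
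The quadratic form $\|\gamma\|^2=2|\gamma^+|^2-\gamma^2$ is positive definite. On a compact subset of a chart, each summand and each of its derivatives is bounded by $e^{-\pi\lambda|\gamma^+|^2}$ times a polynomial in $\lambda$ and $\|\gamma\|$. So the sum converges with all derivatives and is admissible.

\begin{lemma}\label{index}
\begin{enumerate}
\item $I(\Gamma)$ is independent of $\lambda$, and $I(m\Gamma)=I(\Gamma)$ for integers $m\geq1$.
\item Suppose that for all $L$ and all $\gamma\in\Gamma\cap\NS_0(L)$, the zero of $s_\gamma$ at $0$ is isolated. Then $I(\Gamma)$ is the finite sum
$$I(\Gamma)=\sum_{L\in B}\ \sum_{\gamma\in\Gamma\cap\NS_0(L)}\frac{\mu_L(\gamma)}{d_L}.$$
\item $I(\{0\})=3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The form $\Phi_\lambda$ is the pullback of $\Phi_1$ under $v\mapsto\sqrt\lambda\,v$. So $s_{m\gamma}^*\Phi_\lambda=s_\gamma^*\Phi_{m^2\lambda}$. Moreover, Cartan's formula gives $2\lambda\,\partial_\lambda\Phi_\lambda=d\,\iota_E\Phi_\lambda$, where $E$ is the radial vector field. The form $\sum s_\gamma^*\iota_E\Phi_\lambda$ is admissible, so $\partial_\lambda I(\Gamma)=0$.

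(2) On a compact subset of a chart, only finitely many $\gamma\in\Gamma$ have $|\gamma^+|\leq1$ somewhere. So every line has a punctured neighborhood on which $\Gamma\cap\NS_0$ is empty, and the sum is finite. Let $\lambda\to\infty$. By the bound above, all that survives is the integral of $s_\gamma^*\Phi_\lambda$ over a small ball around each zero. Since $\Phi_\lambda$ is closed, we may perturb $s_\gamma$ inside the ball, without changing the integral, so that its zeros become nondegenerate. Near each of these use $\sqrt\lambda\,v_i$ as coordinates. The integral there tends to $\pm\int_{\R^4}e^{-\pi|v|^2}dv=\pm1$, according to the sign of the zero. The signs add up to the local degree $\mu_L(\gamma)$.

(3) Choose a $C^\infty$ section $s$ of $\Omega_B$ whose zeros are nondegenerate and lie in $B^\circ$. The linear homotopy from $0$ to $s$ shows that $I(\{0\})=\int_Bs^*\Phi_\lambda$. As in (2), this is the signed number of zeros of $s$, which is $c_2(\Omega_B)=3$.
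\end{proof}

\begin{theorem}\label{modular}
Let $\Lambda_n=\{\gamma\in\Lambda:\gamma^2=-2n\}$. Then
$$\varphi=3+\sum_{n\geq1}I(\Lambda_n)\,q^n,\qquad q=e^{2\pi i\tau},$$
is a modular form of weight $16$ for $SL_2(\Z)$.
\end{theorem}
\begin{proof}
Take $\lambda=2\,\mathrm{Im}\,\tau$ and consider
$$\Psi(\tau)=\sum_{\gamma\in\Lambda}q^{-\gamma^2/2}\,s_\gamma^*\Phi_\lambda.$$
The terms decay like $e^{-\pi\lambda\|\gamma\|^2/2}$ times a polynomial, so we may integrate term by term. A nonzero $\gamma$ with $\gamma^2\geq0$ has $\gamma^+\neq0$ everywhere. Lemma \ref{index} therefore gives $\int_B\Psi(\tau)=\varphi$, and in particular $\varphi$ converges for $|q|<1$. It remains to show that $\Psi(-1/\tau)=\tau^{16}\Psi(\tau)$ at each point of $B^\circ$.

For $\zeta\in V^-\otimes\C$ and $\gamma\in\Lambda\otimes\R$, put
\begin{align*}
G_{\tau,\zeta}(\gamma)&=q^{-\gamma^2/2}\,e^{-\pi\lambda|\gamma^+|^2}\exp\Big(\gamma\cdot\zeta+\frac{\zeta^2}{4\pi\lambda}\Big)\\
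&=\exp\Big(-\pi i\bar\tau(\gamma^+)^2-\pi i\tau(\gamma^-)^2+\gamma\cdot\zeta+\frac{\zeta^2}{4\pi\lambda}\Big),
\end{align*}
and let $\theta(\tau,\zeta)=\sum_{\gamma\in\Lambda}G_{\tau,\zeta}(\gamma)$. Complete the square and use $1/\lambda+1/(i\tau)=\bar\tau/(\lambda\tau)$. This shows that the Fourier transform of the Gaussian $G_{\tau,\zeta}$, with kernel $e^{2\pi i\gamma\cdot\gamma'}$, is $(\tau/i)^{-14}(i\bar\tau)^{-2}G_{-1/\tau,\zeta/\tau}$. As $\Lambda$ is unimodular, Poisson summation gives
\begin{equation}\label{poisson}
\theta(-1/\tau,\zeta/\tau)=\tau^{14}\bar\tau^2\,\theta(\tau,\zeta).
\end{equation}

The fourth derivative $D^4$ in $\zeta$ at $\zeta=0$ is a $4$-linear form on $V^-$. We evaluate it on $(A_1,A_2,A_3,A_4)$, wedging the $1$-forms in this order. By the Leibniz rule, $D^4\exp(\gamma\cdot\zeta+\zeta^2/4\pi\lambda)$ is a sum over the ways of pairing off some of the four indices. A pair $i<j$ contributes $R_{ij}/2\pi\lambda$. An unpaired index contributes $\gamma\cdot A_i$, which equals $s_\gamma^*\xi_i$ by \eqref{gauss}. With the signs from reordering $1$-forms, the total is $s_\gamma^*(P_4+P_2/2\pi\lambda+P_0/4\pi^2\lambda^2)$. Hence
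$$\Psi(\tau)=\lambda^2\,(D^4\theta)(\tau)(A_1,A_2,A_3,A_4).$$
Under $\tau\mapsto-1/\tau$, the factor $D^4\theta$ is multiplied by $\tau^{18}\bar\tau^2$ by \eqref{poisson}, and $\lambda^2$ is divided by $\tau^2\bar\tau^2$.
\end{proof}

\section{Enumerative Features}
\noindent
It remains to sort the vectors counted by $\varphi$.

\begin{proof}[Proof of Theorem \ref{main}]
Finiteness and reducedness were shown in Corollary \ref{rigid}. Split each $\Lambda_n$ into the multiples of roots and the remaining vectors. The multiples of roots form the sets $m\Lambda_1\subset\Lambda_{m^2}$ for $m\geq1$. By Lemma \ref{index}(1), each contributes the same number $c=I(\Lambda_1)$. The remaining vectors are counted by Lemma \ref{index}(2) and Proposition \ref{mult}.
\begin{itemize}
\item For $L\in B^\circ$, the lattice $\NS_0(L)$ has no roots, and its nonzero vectors correspond to the nonzero sections (Lemma \ref{st}). Each has weight $1$.
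\item For a bitangent, the vectors of $A_1\oplus A_1$ off the two root lines have generating series $(\Theta_1-1)^2$. Each has weight $1/4$.
\item For a flex line, the vectors of $A_2$ off the three root lines have generating series $(\Theta_2-1)-3(\Theta_1-1)$. Each has weight $2/6$.
\end{itemize}
With the numbers in \eqref{table}, this gives
\begin{equation}\label{total}
\varphi=3+\frac c2(\Theta_1-1)+46008\,(\Theta_1-1)^2+648\,(\Theta_2-3\Theta_1+2)+\sum_{n\geq1}h(n)q^n.
\end{equation}
Since $h(1)=h(2)=0$ and $\Theta_2-3\Theta_1+2=6q^3+\cdots$, we have $\varphi=3+cq+184032q^2+\cdots$. The modular forms of weight $16$ have the basis
$$E_4^4=1+960q+354240q^2+\cdots,\qquad E_4E_6^2=1-768q-19008q^2+\cdots.$$
Comparing the coefficients of $q^0$ and $q^2$ yields
$$\varphi=\frac{31E_4^4+113E_4E_6^2}{48}=3-1188q+184032q^2+198250704q^3+\cdots,$$
so $c=-1188$. Now solve \eqref{total} for $\sum h(n)q^n$. Up to a constant, the result is
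\[\varphi+(594+2\cdot46008+3\cdot648)\,\Theta_1-46008\,\Theta_1^2-648\,\Theta_2,\]
and the coefficient of $\Theta_1$ is $94554$.
\end{proof}

\begin{remark}
The following check on the correction is heuristic and is not part of the proof. Under the Fourier--Mukai transform, the zero section of $S$ with $n$ fibers attached corresponds to an ideal sheaf of $n$ points on $S$; see \cite{zhao} for smooth $S$. In low degrees one therefore expects $\varphi-\sum_{n\ge1} h(n)q^n$ to agree with the integral over $B$, with respect to Euler characteristic, of
$$\prod_{m\geq1}(1-q^m)^{36}\sum_{n\ge0}\chi(\mathrm{Hilb}^nS)\,q^n.$$
By Toda's formula \cite{toda}, this series has a factor $1-q+O(q^4)$ for each $A_1$ point and a factor $1-2q+2q^3+O(q^4)$ for each $A_2$ point, and no others. The normalization of $\Delta^*$ has genus $379$, so the integral is $3-1188q+184032q^2+3888q^3+O(q^4)$. This matches \eqref{total}. The constants of \cite{greer} would require $1944q^3$.
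\end{remark}

\section{Appendix A}
\noindent
We verify the table \eqref{table} for general $X$. The numbers agree with those in \cite{greer}.

The bundle $\O(12)\oplus\O(18)$ is globally generated. So a general section $(a,b)$ is transverse both to the zero section and to the smooth locus of $4a^3+27b^2=0$. Thus $\Delta$ has $12\cdot18=216$ ordinary cusps and is smooth elsewhere. It is irreducible, since it has a single branch at every point.

A singular point of $X$ or $S$ must be singular in its fiber. Over a smooth point of $\Delta$ with local equation $\delta$, the threefold is $u_1u_2=\delta$ near the node. So $X$ is smooth there, and $S$ has an $A_{m-1}$ point if $L$ meets $\Delta$ to order $m$. At a cusp, $a$ and $b$ are local coordinates on $\P^2$, so $X$ is again smooth. There $S$ is singular only if $b|_L$ has a multiple root, that is, if $L$ is the cuspidal tangent. In that case $a|_L$ has a simple root, and $y^2=x^3+ax+b$ is an $A_1$ point.

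At a given point of $\P^1$, vanishing of the discriminant to order at least $m$ with $(a,b)\neq(0,0)$ imposes $m$ independent conditions on $\W$, for $m\leq4$. A common root of $a$ and $b$ that is multiple for $b$ imposes $3$. Letting the point move, we get codimensions $m-1$ and $2$. The $3$-jets of $a$ and $b$ at three points can be prescribed freely, so these codimensions add over as many as three points. By (G), no configuration of total codimension at least $3$ occurs on a line. What remains is one simple tangency, two simple tangencies, one ordinary flex, or one cuspidal tangency.

Hence the singularities of $\Delta^*$ are $n^*$ nodes, one for each bitangent, and $c^*$ ordinary cusps, one for each flex line. With $d^*=\deg\Delta^*$, Pl\"ucker's formulas read
\begin{gather*}
d^*=36\cdot35-3\cdot216=612,\qquad c^*=3\cdot36\cdot34-8\cdot216=1944,\\
36=d^*(d^*-1)-2n^*-3c^*.
\end{gather*}
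The last equation gives $n^*=184032$.

\end{document}
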